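# A short proof of the sharp radius estimate for stable CMC surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazet proved that every point of a stable surface of constant mean curvature $H>0$ in $\mathbb R^3$ lies within intrinsic distance $\pi/(2H)$ of the boundary, with equality only for the hemisphere. We prove this, in all space forms at once, by differentiating one nonnegative function along each minimizing geodesic. The proof needs no lifting to the tangent plane, no positive Jacobi function and no Gauss–Bonnet formula. A variant gives the same sharp bound under a lower bound on the ambient Ricci curvature alone.

## 1. Introduction

Let $\Sigma$ be a connected surface immersed in a Riemannian $3$-manifold, with unit normal $n$, second fundamental form $A$ and constant mean curvature $H$. It is *stable* if

$$
Q(u):=\int_\Sigma |\nabla u|^2-\big(\operatorname{Ric}(n,n)+|A|^2\big)u^2\ \ge\ 0
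$$

for all smooth $u$ with compact support in the interior of $\Sigma$. By density, the inequality then holds for all compactly supported Lipschitz functions vanishing on $\partial\Sigma$.

Let $\mathbb M^3(\kappa)$ be the simply connected space form of curvature $\kappa$. In Theorem 1, $\Sigma$ is a smooth surface with boundary that is complete as a metric space, and $d(p,\emptyset)=\infty$. Incomplete surfaces, where distance is measured to the metric boundary, are covered by Theorem 2.

**Theorem 1** (Mazet [6]). *Let $\Sigma$ be a stable surface of constant mean curvature $H$ in $\mathbb M^3(\kappa)$, with $H^2+\kappa>0$. Then every $p\in\Sigma$ satisfies*

$$
d_\Sigma(p,\partial\Sigma)\le \frac{\pi}{2\sqrt{H^2+\kappa}} .
$$

*If equality holds, then $\Sigma$ is a hemisphere of a geodesic sphere, with pole $p$.*

The case $\kappa=0$ is the main theorem of [6], and the general case is its corollary.

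### Previous proofs

Ros and Rosenberg [9] obtained the bound $\pi/H$ in $\mathbb R^3$. Mazet's proof of the sharp bound has the following steps.

1. Use the curvature bound $K\le H^2$ to exclude conjugate points, and pull the metric back to a disc in $T_p\Sigma$.
2. Transfer stability to this disc. This uses both directions of the Fischer-Colbrie–Schoen theorem [5] that stability is equivalent to the existence of a positive Jacobi function.
3. Express $Q$ on radial functions through the lengths of geodesic circles, using Gauss–Bonnet and two integrations by parts. This is the method of Pogorelov [8] and Colding–Minicozzi [4].
4. Compare these lengths with those on the sphere.
5. Evaluate the resulting integral for a family of test functions, and take a Taylor expansion in the radius.
6. Pass to $\kappa\ne0$ by the Lawson correspondence.

The simplest earlier proof I know is that of Bérard and Castillon [1, Theorem 1.4 and Corollary 5.2]. They give an intrinsic version for surfaces with an upper curvature bound. It replaces step 5 by a transplantation from the hemisphere and makes step 6 unnecessary. It keeps the scheme of steps 1–4.

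### What is new

The proof in Section 2 replaces steps 1–5 by two applications of the product rule, (3) and (4) below, and does not need step 6. The new point is the function $F$ in (4). It is nonnegative wherever a geodesic stops minimizing, so we can work on $\Sigma$ itself, one geodesic at a time.

The only geometric facts quoted are the Gauss equation, integration in polar coordinates, and the classification of totally umbilic surfaces. No existence theorem, regularity theorem or maximum principle for elliptic equations is used, even in the equality case.

Section 3, which is not needed for Theorem 1, extends the result to all ambient manifolds with $\operatorname{Ric}\ge2\kappa$. There the surface need not satisfy the upper curvature bound on which steps 1 and 4 rest.

Some ingredients are borrowed. The cosine test function appears in [6] and [1]. Integrating a model eigenfunction along each geodesic up to its cut point is the method of Cheng's eigenvalue comparison [3]. The Wronskian $W$ is the one from Sturm's comparison theorem.

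### Polar coordinates

We recall the standard formula [2, Chapter III]. Put $r=d_\Sigma(p,\cdot)$ and $B=\{r<\pi/2\}$. Suppose that the closed balls about $p$ of radius less than $\pi/2$ are compact and disjoint from $\partial\Sigma$.

The unit-speed geodesics $\gamma_\theta$ from $p$ are then defined on $[0,\pi/2)$, and every point of $B$ is reached by a minimizing one. Let $\rho(\theta)\le\pi/2$ be the supremum of the times in this interval up to which $\gamma_\theta$ minimizes. The exponential map is injective on $\{r<\rho(\theta)\}$, and for nonnegative or integrable $h$,

$$
\int_B h=\int_0^{2\pi}\!\!\int_0^{\rho(\theta)} h(\gamma_\theta(r))\,J(r,\theta)\,dr\,d\theta. \tag{1}
$$

Here $J>0$ for $0<r<\rho(\theta)$, and

$$
J''+KJ=0,\qquad J(0)=0,\qquad J'(0)=1,
$$

where $K$ is the Gauss curvature and a prime denotes $\partial/\partial r$. Throughout, we write

$$
s=\sin r,\qquad c=\cos r .
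$$

## 2. Proof of Theorem 1

Rescale so that $H^2+\kappa=1$. Write the principal curvatures as $H\pm\sqrt q$, with $q\ge0$. The Gauss equation and the definition of $Q$ give

$$
K=1-q,\qquad Q(u)=\int_\Sigma|\nabla u|^2-(2+2q)u^2. \tag{2}
$$

Assume that $d_\Sigma(p,\partial\Sigma)\ge\pi/2$. We show that $\Sigma$ is a hemisphere with pole $p$, which proves both assertions.

Let $u=\cos r$ on $B$ and $u=0$ elsewhere. This function is Lipschitz, has compact support and vanishes on $\partial\Sigma$, so $Q(u)\ge0$.

**The computation.** Fix $\theta$ and let $0\le r<\rho(\theta)$. The function $W=sJ'-cJ$ vanishes at $r=0$ and satisfies

$$
W'=(1-K)\,sJ=q\,sJ\ \ge\ 0. \tag{3}
$$

So $W\ge0$, and therefore

$$
F:=sc\,J+(1-s)\,W\ \ge\ 0,\qquad F(0)=0 .
$$

Since $(scJ)'=(2c^2-s^2)J+cW$ and $s(1-s)\le(1+s)(1-s)=c^2$, we have

$$
F'=\big(2c^2-s^2+s(1-s)\,q\big)J\ \le\ \big((2+q)c^2-s^2\big)J. \tag{4}
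$$

The right-hand side thus has nonnegative integral over $[0,\rho(\theta))$. Integrating in $\theta$ and using (1), we get

$$
\int_\Sigma|\nabla u|^2\le\int_\Sigma(2+q)u^2,
\qquad\text{that is,}\qquad
Q(u)\le-\int_B q\,u^2 .
$$

Stability now forces $q=0$ on $B$ and $Q(u)=0$.

**$B$ is an open hemisphere.** Since $B$ is totally umbilic with $K=1$, the immersion $f$ maps it by a local isometry into a geodesic sphere $S$ of curvature $1$. On the open disc $D\subset T_p\Sigma$ of radius $\pi/2$,

$$
f\circ\exp_p=\exp^S_{f(p)}\circ\, df_p .
$$

The right-hand side is a bijection onto an open hemisphere, and $\exp_p(D)=B$. Hence $f$ maps $B$ isometrically onto that hemisphere, with $p$ as the pole. We identify the two.

**$B$ is the whole interior of $\Sigma$.** Otherwise, by connectedness, some interior point $x$ lies in $\overline B\setminus B$. Choose a smooth $\varphi\ge0$, compactly supported in the interior, with $\varphi(x)>0$. The Lipschitz function $\varphi|_B$ extends continuously to the equator $E$ of the hemisphere, and takes the value $\varphi(x)$ somewhere on $E$. Thus $\int_E\varphi>0$.

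On the hemisphere $\Delta u=-2u$, and the outward derivative of $u$ along $E$ is $-1$. Green's formula and $Q(u)=0$ give

$$
Q(u+t\varphi)=-2t\int_E\varphi+t^2Q(\varphi). \tag{5}
$$

This is negative for small $t>0$, contradicting stability.

So the interior of $\Sigma$ is an open hemisphere with pole $p$, and its completion $\Sigma$ is the closed hemisphere. $\qquad\blacksquare$

**Where $F$ comes from.** The term $scJ=-uu'J$ is the usual boundary term of Green's formula along a geodesic. Its derivative contains the error $cW$, whereas the curvature controls $W'$. Adding $(1-s)W$ trades the former for the latter, and it preserves the sign of the boundary term.

## 3. Ricci lower bounds and incomplete surfaces

In this section $\Sigma$ has no boundary and need not be complete. If a surface has boundary, we pass to its interior. The distance from $p$ to the metric boundary is

$$
\delta(p)=\sup\{R:\ \text{the closed ball of radius $R$ about $p$ is compact}\}.
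$$

For the surfaces of Theorem 1, this equals $d_\Sigma(p,\partial\Sigma)$.

**Theorem 2.** *Let $\Sigma$ be a connected, two-sided, stable surface of constant mean curvature $H$ in a Riemannian $3$-manifold with $\operatorname{Ric}\ge2\kappa$, where $H^2+\kappa>0$. Then every $p\in\Sigma$ satisfies*

$$
\delta(p)\le\frac{\pi}{2\sqrt{H^2+\kappa}} .
$$

*If equality holds, then $\Sigma$ is totally umbilic, $\operatorname{Ric}(n,n)=2\kappa$ along $\Sigma$, and $\Sigma$ is isometric to an open hemisphere of curvature $H^2+\kappa$ with pole $p$. In $\mathbb M^3(\kappa)$ it is then an open hemisphere of a geodesic sphere.*

For minimal surfaces and $\operatorname{Ric}\ge2$, Shen and Zhu [10, Lemma 2] obtained a radius estimate with constant $4\sqrt2\,\pi/9\approx0.63\,\pi$. Theorem 2 gives the sharp constant $\pi/2$. To my knowledge, the sharp estimate under a Ricci bound is new.

The proof replaces $W$ by an integral of the curvature deficit, in the spirit of Petersen and Wei [7]. It also truncates the test function, because $\overline B$ may not be compact.

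**Proof.** Rescale so that $H^2+\kappa=1$, and assume $\delta(p)\ge\pi/2$. It suffices to show that $\Sigma$ is as described in the equality case. With $q$ as before, put

$$
w=\operatorname{Ric}(n,n)+|A|^2-2=\big(\operatorname{Ric}(n,n)-2\kappa\big)+2q\ \ge\ 0 .
$$

The ambient scalar curvature satisfies $\operatorname{Scal}\ge 6\kappa$, so the Gauss equation gives

$$
K+w+2=\tfrac12\operatorname{Scal}+3H^2+q\ \ge\ 3 .
$$

Thus $1-K\le w$. Along $\gamma_\theta$, for $r<\rho(\theta)$, set $P(r)=\int_0^r wJ\ge0$. Since $W'=(1-K)sJ\le wsJ$ and $s$ is increasing, we have $W\le sP$.

*An identity.* Fix $R\in(\pi/3,\pi/2)$ and put

$$
\varepsilon=\cos R,\qquad B_R=\{r<R\},\qquad \rho_R=\min(\rho,R).
$$

Let $v=c-\varepsilon$ on $B_R$ and $v=0$ elsewhere. The function $G=svJ+\frac12v^2P$ is nonnegative and vanishes at $r=0$. For $r<\rho_R$,

$$
G'=\big(2cv-s^2+\tfrac12wv^2\big)J-v\,(sP-W).
$$

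Integrate, using (1) and $c=v+\varepsilon$:

$$
Q(v)+\frac12\int_B wv^2+\int_0^{2\pi}\!\!\int_0^{\rho_R}v\,(sP-W)\,dr\,d\theta+\int_0^{2\pi}G(\rho_R)\,d\theta
=2\varepsilon\int_B v . \tag{6}
$$

All four terms on the left are nonnegative.

*The ball $B$ has finite area.* By (6),

$$
\int_{B_R}s^2=Q(v)+\int_B(2+w)v^2\le\int_{B_R}(2v^2+4\varepsilon v)\le\int_{B_R}2c^2 .
$$

The function $s^2-2c^2$ is at least $-2$ everywhere, and at least $1/4$ for $\pi/3\le r<\pi/2$. Hence $\operatorname{Area}(B_R)\le9\operatorname{Area}(B_{\pi/3})$, a finite bound independent of $R$.

*The limit $R\to\pi/2$.* The right-hand side of (6) now tends to $0$, so each term on the left does too. Apply Fatou's lemma to the last three terms.

- The second term gives $w=0$ on $B$. So $B$ is totally umbilic, $\operatorname{Ric}(n,n)=2\kappa$ on $B$, and $P=0$.
- The third term gives $W=0$ on $[0,\rho(\theta))$ for almost every $\theta$. Since $W'=(1-K)sJ$, formula (1) and continuity give $K=1$ on $B$. Hence $J=\sin r$.
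- The fourth term gives $\rho(\theta)=\pi/2$ for almost every $\theta$. Indeed, if $\rho(\theta)<\pi/2$, then $G(\rho_R)\to\sin^2\rho\,\cos\rho>0$.

Thus $\exp_p$ is a local isometry from the open hemisphere $(D,\ dr^2+\sin^2r\,d\theta^2)$ onto $B$, and it is injective on a set of full measure. It is therefore injective: otherwise two disjoint open sets would be mapped diffeomorphically onto the same open set. So $B$ is isometric to the open hemisphere.

If $B\ne\Sigma$, choose $\varphi$ as in Section 2. Since $Q(v)\to0$, the computation in (5) gives

$$
0\le\lim_{R\to\pi/2}Q(v+t\varphi)=-2t\int_E\varphi+t^2Q(\varphi),
$$

which is false for small $t>0$. Hence $\Sigma=B$. In a space form, the paragraph "$B$ is an open hemisphere" of Section 2 applies unchanged and gives the last assertion. $\qquad\blacksquare$
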